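\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\OI}{\mathcal{O}_{\infty}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\QED}{\hfill\rule{1.5mm}{3mm}}
\newcommand{\head}[1]{\par\vspace{0.6\baselineskip}\noindent{\bf #1}\ }
\newcommand{\pf}{\par\vspace{0.4\baselineskip}\noindent{\it Proof:}\ }
\title{Uniqueness of Homomorphisms from $\OI$\\
  by a Contraction Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lin and Phillips that two nonzero
homomorphisms from $\OI$ to a purely infinite simple $C^*$-algebra, with
the same $KK$-class and both unital or both nonunital, are approximately
unitarily equivalent. The required unitaries are the fixed points of
explicit strict contractions of the unitary group. In the unital case the
proof uses only the Banach fixed point theorem, and works in every unital
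$C^*$-algebra. The nonunital case uses, in addition, Cuntz's description
of $K_0$ of a purely infinite simple $C^*$-algebra.
\end{abstract}

\section{Introduction}

In Theorem 3.3 of \cite{LP}, Lin and Phillips showed that a nonzero
homomorphism from $\OI$ to a purely infinite simple $C^*$-algebra is
determined, up to approximate unitary equivalence, by its $KK$-class and
by whether it is unital. This allowed them to add $\OI$ and its corners
to the building blocks in R\o rdam's classification \cite{Rr1} of direct
limits of even Cuntz algebras. Their proof starts from R\o rdam's
uniqueness theorem for $\mathcal{O}_{2n}$, which depends on a Rokhlin
property of the shift \cite{BKRS}. It combines that theorem with
Voiculescu's theorem, stability of relations, and the Universal
Coefficient Theorem to show that homomorphisms from $\OI$ approximately
absorb those of trivial $KK$-class.

Phillips later obtained asymptotic unitary equivalence in the unital
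case, again through absorption (Proposition 2.2.7 of \cite{Ph}), and
Section 7.2 of \cite{Rr3} treats $\OI$ within the Kirchberg--Phillips
theory. The theorem can now also be read off from the general
$KK$-theoretic classification of homomorphisms, for which there are new
proofs by Gabe \cite{Ga} and by Bouwen and Gabe \cite{BG}. In particular,
Theorem B of \cite{Ga} implies that unital homomorphisms from $\OI$ to
an arbitrary unital $C^*$-algebra are asymptotically unitarily
equivalent; see also the introduction of \cite{Pa}.

The theorems below are thus known, and the purpose of this paper is
their proof, which uses none of the results just mentioned. It rests on
one observation. For a fixed $\theta \in (0, \pi/2)$, the map
\[
x \longmapsto
\begin{pmatrix} x \cos\theta & -\sin\theta \\
                \sin\theta & x^* \cos\theta \end{pmatrix}
\]
sends unitaries to unitaries, and multiplies distances by
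$\cos\theta < 1$. Isometries with orthogonal ranges allow us to put this
matrix back into the algebra. We get a strict contraction of the unitary
group, and its fixed point conjugates one homomorphism to within $\theta$
of the other on a prescribed finite set of generators.

Several ingredients come from earlier work. The reformulation of the
problem as an equation $u \approx v \lambda(u)$, with $\lambda$ the
shift, is R\o rdam's \cite{Rr1}. The matrix is a form of Halmos's unitary
dilation \cite{Ha} of $x \cos\theta$. Passing from $n$ to $2n$
isometries occurs in \cite{LP}, where it serves to reach an even Cuntz
algebra. The step that we have not found in the literature is the use of
the dilation to turn the equation into one that the Banach fixed point
theorem solves.

Section 1 fixes notation and proves two standard lemmas on extending
partial isometries to unitaries. Section 2 contains the contraction
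argument. In Section 3 we deduce the theorem of Lin and Phillips, and the
stabilized form of it that is used in classification.

\section{Preliminaries}

This section contains the definitions and two lemmas. The first lemma is
an explicit formula. The second, together with the theorem of Cuntz on
which it depends, is not needed for unital homomorphisms.

\head{1.1 Notation.}
Homomorphisms are $*$-homomorphisms. Elements $s_1, s_2, \dots$ of a
unital $C^*$-algebra form an {\em orthogonal family of isometries} if
$s_i^* s_j = \delta_{ij} 1$. The Cuntz algebra $\OI$ \cite{Cu1} is the
universal unital $C^*$-algebra generated by an infinite such family,
which we call $S_1, S_2, \dots$. We write $\tilde{D}$ for $D$ if $D$ is
unital and for its unitization otherwise, $U(D)$ for the unitary group of
a unital algebra $D$, and $\sim$ for Murray--von Neumann equivalence.

\head{1.2 Definition.}
Let $A$ be a separable $C^*$-algebra. Homomorphisms
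$\varphi, \psi : A \to D$ are {\em approximately unitarily equivalent} if
there are unitaries $u_n \in \tilde{D}$ such that
$u_n \varphi(a) u_n^* \to \psi(a)$ in norm for all $a \in A$.

\medskip

For given $u_n$, the elements $a$ for which this convergence holds form a
$C^*$-subalgebra of $A$. So it is enough to check it on generators.

The next lemma is a special case of Lemma 2.4(i) of \cite{BRR}, which is
derived there from Cuntz's work \cite{Cu2}. In this case the unitary can
simply be written down.

\head{1.3 Lemma.}
{\it Let $s_1, \dots, s_{m+1}$ and $t_1, \dots, t_{m+1}$ be two
orthogonal families of isometries in a unital $C^*$-algebra $D$. Then
there is a unitary $v \in D$ such that $v s_j = t_j$ for
$1 \leq j \leq m$.}

\pf
Put $s = s_{m+1}$, $t = t_{m+1}$, and $z = \sum_{j=1}^{m+1} t_j s_j^*$.
Then
\[
p = 1 - z^* z = 1 - \sum_{j=1}^{m+1} s_j s_j^*
\qquad \text{and} \qquad
q = 1 - z z^* = 1 - \sum_{j=1}^{m+1} t_j t_j^*
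\]
are projections. Define
\[
v = \sum_{j=1}^{m} t_j s_j^* \; + \; t p \; + \; t z^* s^* \; + \; q s^* .
\]
The four terms are partial isometries. Their initial projections are
\[
\sum_{j=1}^{m} s_j s_j^*, \qquad p, \qquad s (1 - q) s^*, \qquad s q s^*,
\]
and their final projections are
\[
\sum_{j=1}^{m} t_j t_j^*, \qquad t p t^*, \qquad t (1 - p) t^*, \qquad q .
\]
Each list has sum $1$, and so consists of mutually orthogonal
projections. Hence $v$ is unitary. For $j \leq m$ we have $p s_j = 0$ and
$s^* s_j = 0$, whence $v s_j = t_j$.
\QED

\medskip

We recall the standard facts about a purely infinite simple
$C^*$-algebra $D$, unital or not, that we will use. Every nonzero
hereditary subalgebra of $D$ contains a nonzero projection, every nonzero
projection in $D$ is properly infinite, and $M_k(D)$ and $D \otimes \K$
are again purely infinite and simple. Moreover, we have the following
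result (Theorem 1.4 of \cite{Cu2}; see also Proposition 2.3 of
\cite{BRR}).

\head{1.4 Theorem (Cuntz).}
{\it Let $D$ be a purely infinite simple $C^*$-algebra. Every element of
$K_0(D)$ is the class of a nonzero projection in $D$. Nonzero projections
in matrix algebras over $D$ which have the same class in $K_0(D)$ are
Murray--von Neumann equivalent.}

\head{1.5 Lemma.}
{\it Let $D$ be a purely infinite simple $C^*$-algebra, and let $z \in D$
be a partial isometry such that neither $p = z^* z$ nor $q = z z^*$ is an
identity for $D$. Then there is a unitary $w \in \tilde{D}$ with
$w p = z$. In particular, $w p w^* = q$.}

\pf
Choose a projection $g \in D$ with $[g] = -[p] = -[q]$ in $K_0(D)$. The
hereditary subalgebra $(1 - p) D (1 - p)$ is nonzero, so it contains a
nonzero projection $e$. Theorem 1.4 gives $e \sim e \oplus p \oplus g$.
Adding $1 - p - e$ to both sides, we get, in matrices over $\tilde{D}$,
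\[
1 - p \; \sim \; (1 - p) \oplus p \oplus g \; \sim \; 1 \oplus g .
\]
For the same reason, $1 - q \sim 1 \oplus g$. So there is
$y \in \tilde{D}$ with $y^* y = 1 - p$ and $y y^* = 1 - q$. Take
$w = z + y$.
\QED

\section{The contraction}

In this section we show that, on a family of isometries with enough room
beside it, left multiplication by any unitary $v$ can be approximated by
conjugation.

Here is the idea. Set $\lambda(x) = \sum_{j=1}^n s_j x s_j^*$. A unitary
solution of
\[
u = v \bigl( 1 - \lambda(1) + \lambda(u) \bigr)
\]
would satisfy $u s_j u^* = v s_j$ exactly. The right hand side is an
isometric function of $u$, and need not have a fixed point. Multiplying
$\lambda(u)$ by a scalar slightly less than $1$ makes it a strict
contraction, but its values are then no longer unitary. We use $n$
further isometries to dilate them to unitaries.

\head{2.1 Proposition.}
{\it Let $s_1, \dots, s_{2n}$ be an orthogonal family of isometries in a
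unital $C^*$-algebra $D$, let $v \in U(D)$, and let $\ep > 0$. Then there
is $u \in U(D)$ such that
\[
\| u s_j u^* - v s_j \| < \ep \qquad \text{for } 1 \leq j \leq n .
\]}

\pf
Write $r_j = s_{n+j}$ for $1 \leq j \leq n$, and
$e = \sum_{j=1}^{2n} s_j s_j^*$. Since the family is orthogonal,
\[
\rho \begin{pmatrix} a & b \\ c & d \end{pmatrix}
= \sum_{j=1}^n
  \bigl( s_j a s_j^* + s_j b r_j^* + r_j c s_j^* + r_j d r_j^* \bigr)
\]
defines a unital homomorphism $\rho : M_2(D) \to e D e$. Choose
$\alpha \in (0,1)$ with $2 - 2\alpha < \ep^2$, and put
$\beta = (1 - \alpha^2)^{1/2}$. For $x \in U(D)$, define
\[
R(x) = \begin{pmatrix} \alpha x & -\beta \\ \beta & \alpha x^* \end{pmatrix}
\qquad \text{and} \qquad
F(x) = v \bigl( 1 - e + \rho(R(x)) \bigr).
\]
Multiplying out gives $R(x)^* R(x) = R(x) R(x)^* = 1$. Therefore $F$ maps
$U(D)$ to $U(D)$. For $x, y \in U(D)$, the matrix $R(x) - R(y)$ is
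diagonal, with entries $\alpha (x - y)$ and $\alpha (x - y)^*$. So
\[
\| F(x) - F(y) \| \leq \| R(x) - R(y) \| = \alpha \| x - y \| .
\]
As $U(D)$ is a nonempty complete metric space, the Banach fixed point
theorem provides $u \in U(D)$ with $F(u) = u$.

Let $1 \leq j \leq n$. Multiplying $u = F(u)$ on the right by $s_j$, we
get
\[
u s_j = v ( \alpha s_j u + \beta r_j ),
\]
that is,
\[
u s_j u^* - v s_j = v \bigl( (\alpha - 1) s_j + \beta r_j u^* \bigr).
\]
Since $s_j$ and $r_j u^*$ are isometries with orthogonal ranges,
\[
\| u s_j u^* - v s_j \|^2 = (1 - \alpha)^2 + \beta^2 = 2 - 2\alpha < \ep^2 .
\]
\QED

\section{Uniqueness and classification}

The unital case of the theorem is now immediate, and the nonunital case
reduces to it by cutting down to a corner, as in \cite{LP}. We end with
the consequence which is needed for the classification of direct limits.

\head{3.1 Theorem.}
{\it Let $D$ be a unital $C^*$-algebra. Any two unital homomorphisms
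$\varphi, \psi : \OI \to D$ are approximately unitarily equivalent.}

\pf
Let $n \geq 1$. Lemma 1.3, with $m = 2n$, gives $v \in U(D)$ such that
$v \varphi(S_j) = \psi(S_j)$ for $1 \leq j \leq 2n$. Proposition 2.1,
with $s_j = \varphi(S_j)$, then gives $u_n \in U(D)$ such that
\[
\| u_n \varphi(S_j) u_n^* - \psi(S_j) \| < 1/n
\qquad \text{for } 1 \leq j \leq n .
\]
Thus $u_n \varphi(S_j) u_n^* \to \psi(S_j)$ for every $j$, and the $S_j$
generate $\OI$.
\QED

\head{3.2 Theorem (Lin and Phillips).}
{\it Let $D$ be a purely infinite simple $C^*$-algebra, and let
$\varphi, \psi : \OI \to D$ be nonzero homomorphisms, both unital or both
nonunital. Suppose that $[\varphi] = [\psi]$ in $KK^0(\OI, D)$, or just
that $[\varphi(1)] = [\psi(1)]$ in $K_0(D)$. Then $\varphi$ and $\psi$
are approximately unitarily equivalent.}

\pf
The $KK$-class of a homomorphism determines the map it induces on $K_0$,
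so in either case $[\varphi(1)] = [\psi(1)]$. If both maps are unital,
apply Theorem 3.1. Otherwise, Theorem 1.4 and Lemma 1.5 give a unitary
$w \in \tilde{D}$ with $w \varphi(1) w^* = \psi(1)$. Call this projection
$q$. Then $w \varphi(\cdot) w^*$ and $\psi$ are unital homomorphisms from
$\OI$ to $q D q$. By Theorem 3.1, there are unitaries $u_n \in q D q$
such that $u_n w \varphi(a) w^* u_n^* \to \psi(a)$ for all $a \in \OI$.
The unitaries $(u_n + 1 - q) w \in \tilde{D}$ implement the required
equivalence.
\QED

\medskip

The word ``nonzero'' is implicit in Theorem 3.3 of \cite{LP}. It is
needed because the zero map has the same class as any embedding $\psi$
with $[\psi(1)] = 0$.

\head{3.3 Remark.}
The unitaries in Theorem 3.1 can be produced in finitely many steps. In
the proof of Proposition 2.1, put $x_0 = 1$ and $x_{k+1} = F(x_k)$. Then
$\| x_{k+1} - x_k \| \leq 2 \alpha^k$ and
$x_{k+1} s_j = v (\alpha s_j x_k + \beta r_j)$, whence
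\[
\| x_{k+1} s_j x_{k+1}^* - v s_j \| \leq (2 - 2\alpha)^{1/2} + 2 \alpha^k
\qquad \text{for } 1 \leq j \leq n .
\]
Taking $v$ from Lemma 1.3, we see that the conjugating unitary for
$S_1, \dots, S_n$ and a given tolerance can be chosen to be a
$*$-polynomial in $\varphi(S_j)$ and $\psi(S_j)$, $1 \leq j \leq 2n + 1$.
The polynomial does not depend on $D$, $\varphi$, or $\psi$.

\medskip

Let $(e_{ij})$ be the standard matrix units of the compact operators
$\K$. The proof of the following corollary is the matrix unit argument
from Theorem 3.4 of \cite{LP}.

\head{3.4 Corollary.}
{\it Let $D$ be a purely infinite simple $C^*$-algebra. Then
$\varphi \mapsto [\varphi(1 \otimes e_{11})]$ induces a bijection from
the set of approximate unitary equivalence classes of nonzero
homomorphisms $\OI \otimes \K \to D \otimes \K$ onto $K_0(D)$.}

\pf
The map is well defined because projections at distance less than $1$ are
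equivalent. Every element of $K_0(D)$ is the class of a nonzero, hence
properly infinite, projection $p \in D$. Choose isometries $a, b$ in
$p D p$ with orthogonal ranges. Then $S_j \mapsto b^{j} a$ defines a
unital homomorphism $\OI \to p D p$. Its tensor product with
$\mathrm{id}_{\K}$ is sent to $[p]$, which proves surjectivity.

For injectivity, put $B = D \otimes \K$, and let
$\varphi, \psi : \OI \otimes \K \to B$ be nonzero homomorphisms with the
same image in $K_0(D)$. Write $f_{ij} = \varphi(1 \otimes e_{ij})$ and
$g_{ij} = \psi(1 \otimes e_{ij})$. The projections $f_{11}$ and $g_{11}$
are nonzero, so they are equivalent by Theorem 1.4. Applying Theorem 3.1
in $g_{11} B g_{11}$, we find $w_n \in B$ with $w_n^* w_n = f_{11}$,
$w_n w_n^* = g_{11}$, and
\[
w_n \varphi(x \otimes e_{11}) w_n^* \to \psi(x \otimes e_{11})
\qquad \text{for all } x \in \OI .
\]
The element $\sum_{i=1}^n g_{i1} w_n f_{1i}$ is a partial isometry from
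$\sum_{i=1}^n f_{ii}$ to $\sum_{i=1}^n g_{ii}$. Since $B$ is nonunital,
Lemma 1.5 extends it to a unitary $u_n \in \tilde{B}$. For
$n \geq \max(i,j)$ we have
\[
u_n \varphi(x \otimes e_{ij}) u_n^*
= g_{i1} w_n \varphi(x \otimes e_{11}) w_n^* g_{1j},
\]
and this converges to $\psi(x \otimes e_{ij})$. The elements
$x \otimes e_{ij}$ generate $\OI \otimes \K$.
\QED

\medskip

Corollary 3.4 is the condition that Lin and Phillips verify in order to
place $\OI$ and its corners in R\o rdam's classifiable class. Their
classification of direct limits (Theorem 3.5 of \cite{LP}) follows from
it and the results of \cite{Rr2}, exactly as in their paper.

\end{document}
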